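\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp stability of two-component peakons]
{Sharp orbital stability of two-component peakons and multipeakons}
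\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rates of orbital stability for the peakons of the two-component Novikov system. A conservative solution that starts at distance $\delta$ from a peakon in the energy space stays, for all time, within $O(\sqrt\delta)$ of its orbit in that space and within $O(\delta)$ in $L^\infty$. No sign condition is needed, and the solution may break. If one of the two momentum densities has a sign, the rate in the energy space is $O(\delta)$. None of these rates can be improved. The previous bound was $O(\delta^{1/4})$, for strong solutions with both momenta nonnegative. We obtain the same rates, with the optimal interaction error $e^{-L}$, for trains at mutual distance $L$ with increasing nonzero speeds and amplitudes of any signs. We also prove the stability of all positive multipeakons, with no ordering or separation.
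\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the peaked solitary waves of the integrable two-component Novikov system of Li \cite{Li},
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&m_t+uvm_x+(2vu_x+uv_x)m=0, && m=u-u_{xx},\\
&n_t+uvn_x+(2uv_x+vu_x)n=0, && n=v-v_{xx}.
\end{aligned}
\right.
\end{equation}
The choice $v=u$ gives the Novikov equation \cite{HW,Nov}.

Peakons were found by Camassa and Holm \cite{CH}. Their stability theory begins with Constantin and Strauss \cite{CS}, who controlled the height of a solution by a polynomial inequality between conserved quantities. This shows that a solution starting at $H^1$-distance $\delta$ from a peakon stays within $O(\delta^{1/4})$ of its orbit. El Dika and Molinet \cite{DM} localized the argument and obtained the bound $O(\delta^{1/4}+L^{-1/8})$ for ordered trains of peakons at mutual distance $L$. For the Novikov equation with nonnegative momentum, orbital stability is proved in \cite{LLQ}, asymptotic stability in \cite{CLWX,Pal1}, and the stability of trains in \cite{Pal2}. The sign condition was removed from the orbital stability of a single Novikov peakon in \cite{CDL,CP}.

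With $P(x)=\frac12e^{-|x|}$, the weak form of \eqref{sys} is
\begin{equation}\label{weak}
\left\{
\begin{aligned}
&u_t+uvu_x+P_x*\big(\tfrac12vu_x^2+uu_xv_x+u^2v\big)+\tfrac12P*(u_x^2v_x)=0,\\
&v_t+uvv_x+P_x*\big(\tfrac12uv_x^2+vu_xv_x+uv^2\big)+\tfrac12P*(u_xv_x^2)=0.
\end{aligned}
\right.
\end{equation}
Write $e_x=e^{-|\,\cdot\,-x|}$. For $z=(a,b,x)\in\R^{3N}$ with $x_1<\dots<x_N$, the $N$-peakon with parameters $z$ is
\[
\Phi(z)=\Phi(a,b,x)=\Big(\sum_{j=1}^Na_je_{x_j},\ \sum_{j=1}^Nb_je_{x_j}\Big).
\]
The pair $(u,v)=\Phi(z(t))$ solves \eqref{weak} when
\begin{equation}\label{ode}
\dot x_j=u(x_j)v(x_j),\qquad \dot a_j=-a_jv(x_j)\{u_x\}(x_j),\qquad \dot b_j=-b_ju(x_j)\{v_x\}(x_j),
\end{equation}
where braces denote the mean of the one-sided limits \cite[Section 2]{CSz}. For $N=1$ this is the peakon $(ae_{ct},be_{ct})$ of speed $c=ab$.

The orbital stability of these peakons was proved by He, Liu and Qu \cite{HLQ}. They take $a,b>0$ and data in $H^s\times H^s$, $s\ge3$, with $m_0\ge0$ and $n_0\ge0$. They show that an initial distance $\delta$ in $H^1\times H^1$ leads to a distance $O(\delta^{1/4})$ from the peakon placed at the maximum point of $uv$. For trains with $0<a_1<\dots<a_N$ and $0<b_1<\dots<b_N$ they obtain $O(\delta^{1/4}+L^{-1/8})$. The sign conditions give $|u_x|\le u$ and $|v_x|\le v$, on which their main inequality rests. Asymptotic stability for nonnegative momenta was later studied in \cite{HLLQ}, and the dynamics of positive multipeakons in \cite{CSz}.

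Without sign conditions, solutions can break. Global conservative solutions were constructed by He and Qu \cite{HQ}, and by Karlsen and Rybalko \cite{KR} for all data in the energy space
\[
\Sigma=\{\bu=(u,v)\in H^1(\R)\times H^1(\R):\ u_xv_x\in L^2(\R)\},
\]
whose metric is
\[
d(\bu_1,\bu_2)=\|u_1-u_2\|_{H^1}+\|v_1-v_2\|_{H^1}+\|u_{1x}v_{1x}-u_{2x}v_{2x}\|_{L^2}.
\]
This leaves two questions. Are the peakons stable under all perturbations in $\Sigma$, and what is the true rate?

We answer both. Conservative solutions are described in Definition \ref{def:cons}. They include the strong solutions, the multipeakons and the global solutions of \cite{KR}. The rate depends on the following condition on the data:
\begin{equation}\tag{S}\label{S}
\text{at least one of the distributions $m_0$, $n_0$ is nonnegative or nonpositive.}
\end{equation}
Given the initial distance $\delta$, we set throughout
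\[
\eta=\delta\quad\text{if \eqref{S} holds},\qquad\qquad \eta=\sqrt\delta\quad\text{otherwise}.
\]

\begin{theorem}\label{thm1}
Let $ab\ne0$. There are $\delta_0,C>0$, depending only on $a$ and $b$, with the following property. Let $\bu$ be a conservative solution with $\delta=d(\bu_0,\Phi(a,b,0))\le\delta_0$, and let $x_*(t)$ be any maximum point of $|uv|(t,\cdot)$. Then, for all $t$ in the interval of existence,
\begin{equation}\label{main1}
d\big(\bu(t),\Phi(a,b,x_*(t))\big)\le C\eta,\qquad
\|\bu(t)-\Phi(a,b,x_*(t))\|_{L^\infty}\le C\delta .
\end{equation}
These rates are optimal. Even under \eqref{S}, neither bound can be replaced by $o(\delta)$, and without \eqref{S} the first cannot be replaced by $o(\sqrt\delta)$.
\end{theorem}

If $n_0$ has a sign, then $|v_{0x}|\le|v_0|$, and likewise for $m_0$. Under \eqref{S}, therefore, $\delta$ is comparable to the distance in $H^1\times H^1$. In the setting of \cite[Theorem 1.1]{HLQ} the bound $\delta^{1/4}$ thus becomes $\delta$, with the same choice of translation.

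The proof uses the spectral problem of \eqref{sys} in place of a Constantin--Strauss inequality. The Lax pair \cite{Li,CSz} leads to the operator
\[
Kf=\tfrac12(1-\partial_x^2)^{-1}\Big(n\int_{-\infty}^xmf+m\int_{-\infty}^xnf\Big).
\]
It is a Hilbert--Schmidt operator on $H^1$ and a locally Lipschitz function of $\bu\in\Sigma$. We show that the triple $(K,u,v)$ evolves by isometries, also through wave breaking. If the data are close to an $N$-peakon, $K$ therefore stays within $O(\delta)$ of an operator of rank $N$. On the other hand, $K$ is triangular with respect to the order of the real line. These two facts force $u$ and $v$ to lie within $O(\sqrt\delta)$ of the span of $N$ functions $e_{x_j}$. They also force the normalized primitives of $m$ and $n$ near each peak to lie within $O(\delta)$ of the indicator function of a set. Under \eqref{S} this set is a half-line, which gives the linear rate.

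The idea of deriving the stability of multisolitons from conserved spectral data is familiar for other equations; see \cite{KV} for KdV. On multipeakons, $K$ reduces to a matrix of the type studied in \cite{HLS,CSz}.

\begin{remark}
The distance to the family of peakons $\Phi(a,b,x)$ need not tend to zero. By \eqref{ode}, the pair $(ae_{ct+h},be_{ct})$ with $c=abe^{-|h|}$ is a traveling wave for every $h$; compare \cite{HLLQ}.
\end{remark}

For trains we only order the speeds. The amplitudes and the speeds may have either sign.

\begin{theorem}\label{thm2}
Let $N\ge2$ and $a,b\in\R^N$. Suppose that the speeds $c_j=a_jb_j$ are nonzero and that $c_1<\dots<c_N$. There are $\delta_0,L_0,C>0$, depending only on $a$ and $b$, with the following property. Let $x^0_{j+1}-x^0_j\ge L\ge L_0$ for all $j$, and let $\bu$ be a conservative solution with $\delta=d(\bu_0,\Phi(a,b,x^0))\le\delta_0$. Then for each $t\ge0$ in the interval of existence there is $x(t)\in\R^N$ such that
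\begin{gather}
d\big(\bu(t),\Phi(a,b,x(t))\big)\le C(\eta+e^{-L}),\quad
\|\bu(t)-\Phi(a,b,x(t))\|_{L^\infty}\le C(\delta+e^{-L}),\label{main2}\\
x_{j+1}(t)-x_j(t)\ge L-1+\tfrac12(c_{j+1}-c_j)t.\label{gaps}
\end{gather}
\end{theorem}

The term $e^{-L}$ is optimal, and the ordering of the speeds cannot be dropped (Remark \ref{rem:trains}).

For positive amplitudes we can also follow the peakons through their interactions. Call $z$ \emph{positive} if all $a_j,b_j>0$. The solution of \eqref{ode} with positive data is global. As $t\to+\infty$ its amplitudes converge to limits $a^+,b^+\in(0,\infty)^N$ with
\begin{equation}\label{order}
a_1^+b_1^+<\dots<a_N^+b_N^+;
\end{equation}
see \cite{CSz} or Lemma \ref{lem:scatter}. Let $\cM(a^+,b^+)$ be the set of positive $N$-peakons with these limits. Every positive $N$-peakon lies in exactly one such set, and for $N=1$ the set is the orbit of a peakon.

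\begin{theorem}\label{thm3}
Let $a^+,b^+\in(0,\infty)^N$ satisfy \eqref{order}. There are $\delta_0,C>0$, depending only on $a^+$ and $b^+$, with the following property. Let $\Phi_0\in\cM(a^+,b^+)$, and let $\bu$ be a conservative solution with $\delta=d(\bu_0,\Phi_0)\le\delta_0$. Then for each $t$ in the interval of existence there is $\Phi_t\in\cM(a^+,b^+)$ with
\[
d(\bu(t),\Phi_t)\le C\sqrt\delta,\qquad \|\bu(t)-\Phi_t\|_{L^\infty}\le C\delta.
\]
If \eqref{S} holds, then for each $t$ there is also $(\tilde a,\tilde b)$ within $C\delta$ of $(a^+,b^+)$ such that $d(\bu(t),\cM(\tilde a,\tilde b))\le C\delta$.
\end{theorem}

With $v=u$, the three theorems apply to the Novikov equation.

Section 2 introduces conservative solutions and the operator $K$, and proves the invariance of the triple $(K,u,v)$. Section 3 contains the main estimate and the proof of Theorem \ref{thm1}. Theorems \ref{thm2} and \ref{thm3} are proved in Section 4.

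\section{Preliminaries}

We use Lagrangian coordinates $x=y(t,\xi)$, as in \cite{BC,HQ,KR}, and keep the letters $u,v$ for $u\circ y$, $v\circ y$. For a smooth solution the other unknowns are
\begin{equation}\label{halfd}
r=\sqrt{y_\xi},\qquad \alpha=ru_x,\qquad \beta=rv_x,\qquad \omega=ru_xv_x .
\end{equation}
A dot denotes the time derivative at fixed $\xi$. The Lagrangian system is
\begin{equation}\label{lag}
\begin{gathered}
\dot y=uv,\qquad \dot u=-Q_1,\qquad \dot v=-Q_2,\qquad \dot r=\tfrac12(v\alpha+u\beta),\\
\dot\alpha=S_1r+\tfrac12u\omega,\qquad \dot\beta=S_2r+\tfrac12v\omega,\qquad \dot\omega=S_1\beta+S_2\alpha,
\end{gathered}
\end{equation}
with the constraints
\begin{equation}\label{constr}
y_\xi=r^2,\qquad u_\xi=r\alpha,\qquad v_\xi=r\beta,\qquad r\omega=\alpha\beta.
\end{equation}
Here $S_1=u^2v-R_1$, $S_2=uv^2-R_2$, and
\begin{gather*}
Q_i(\xi)=\frac12\int e^{-|y(\xi)-y(\zeta)|}\big(\pi_i(\zeta)-\sgn(\xi-\zeta)\sigma_i(\zeta)\big)\,d\zeta,\\
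R_i(\xi)=\frac12\int e^{-|y(\xi)-y(\zeta)|}\big(\sigma_i(\zeta)-\sgn(\xi-\zeta)\pi_i(\zeta)\big)\,d\zeta,\\
\sigma_1=\tfrac12v\alpha^2+u\alpha\beta+u^2vr^2,\quad \sigma_2=\tfrac12u\beta^2+v\alpha\beta+uv^2r^2,\quad
\pi_1=\tfrac12\alpha\omega,\quad \pi_2=\tfrac12\beta\omega .
\end{gather*}
Since $\partial_\xi R_i=r^2Q_i-\pi_i$, we have
\begin{equation}\label{dS}
\partial_\xi S_1=(u^2v)_\xi-r^2Q_1+\tfrac12\alpha\omega,\qquad
\partial_\xi S_2=(uv^2)_\xi-r^2Q_2+\tfrac12\beta\omega .
\end{equation}

\begin{definition}\label{def:cons}
A \emph{conservative solution} on a time interval containing $0$ is a pair $\bu(t,x)$ given, through $x=y(t,\xi)$, by a $C^1$ curve
\[
t\mapsto(y-\xi,u,v,r-1,\alpha,\beta,\omega)\in L^\infty\times(L^2\cap L^\infty)^2\times(L^2)^4
\]
that satisfies \eqref{lag} and \eqref{constr}, with $r(0,\cdot)\ne0$ almost everywhere.
\end{definition}

Every solution of \eqref{weak} that is locally bounded in time with values in $(H^1\cap W^{1,\infty})^2$ is conservative. Indeed, the flow $y$ of $uv$ is then bi-Lipschitz, and \eqref{weak} gives the first three equations in \eqref{lag}. Differentiating these in $\xi$ gives the other four for the variables \eqref{halfd}. This covers strong solutions in $H^s\times H^s$, $s>3/2$, and the multipeakons \eqref{ode}.

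Karlsen and Rybalko \cite{KR}, extending \cite{HQ}, prove that every $\bu_0\in\Sigma$ gives rise to a conservative solution defined for all $t\in\R$. They solve a system for $u$, $v$, two angles $W,Z$ and a density $q>0$. It is turned into \eqref{lag} by the substitution
\[
(r,\alpha,\beta,\omega)=\sqrt q\,\big(\cos\tfrac W2\cos\tfrac Z2,\ \sin\tfrac W2\cos\tfrac Z2,\ \cos\tfrac W2\sin\tfrac Z2,\ \sin\tfrac W2\sin\tfrac Z2\big).
\]
Our proofs use only Definition \ref{def:cons}.

The class of conservative solutions is invariant under exchanging $u$ and $v$, under $(t,x)\mapsto(-t,-x)$, and under $(u,v)(t,x)\mapsto(\lambda u,\lambda'v)(\lambda\lambda't,x)$ for $\lambda\lambda'\neq0$. When using \eqref{S} we may thus assume that $n_0\ge0$. The next lemma shows that this sign persists, whether or not $u$ breaks.

\begin{lemma}\label{lem:sign}
If $n_0\ge0$, then at every time $n\ge0$ and $\beta=0$ almost everywhere on $\{r=0\}$.
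\end{lemma}

\begin{proof}
The function $e^x(v_0-v_{0x})$ is nondecreasing and $e^{-x}(v_0+v_{0x})$ is nonincreasing. Since $v_0\in H^1$, it follows that $|v_{0x}|\le v_0$ and $v_{0x}\in BV_{\rm loc}$. For each $\xi$ solve
\[
\dot s=S_2-\tfrac12us^2,\qquad s(0,\xi)=v_{0x}(y(0,\xi)+),
\]
and consider a time interval on which $s$ is bounded. By \eqref{lag}, the pair $(\beta-sr,\omega-s\alpha)$ solves a homogeneous linear system with zero data. Hence $\beta=sr$ and $\omega=s\alpha$.

By Gronwall's inequality, $s(t,\cdot)\in BV_{\rm loc}$. Let $\nu$ be the measure $vr^2\,d\xi-\partial_\xi s$. From \eqref{dS} and the chain rule in $BV$,
\[
\dot\nu=\big(v(uv)_\xi-(uv^2)_\xi+\tfrac12s^2u_\xi-\tfrac12\beta\omega\big)d\xi+u\{s\}\partial_\xi s=-u\{s\}\nu .
\]
So $\nu(t)$ is $\nu(0)$ times a positive function, and $\nu(t)\ge0$. Now $\partial_\xi(e^y(v-s))=e^y\nu$ and $\partial_\xi(e^{-y}(v+s))=-e^{-y}\nu$, which gives $|s|\le v$. Therefore $s$ stays bounded as long as the solution exists. Finally, $\int(vg+v_xg_x)\,dx=\int g(y)\,d\nu$ for $g\in C_c^\infty$, so $n\ge0$.
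\end{proof}

Energy may concentrate on the set $\{r=0\}$, and we enlarge $H^1$ to account for this. Let $\cH_t$ be the space of pairs $(f,f')\in(L^2\cap L^\infty)\times L^2$ of functions of $\xi$ with $f_\xi=rf'$. We denote such a pair by $f$; a prime on a function always means the second entry. Put
\[
[f,g]=\tfrac12(r^2fg+f'g'),\qquad \ip fg=\int[f,g]\,d\xi,\qquad \|f\|^2=\ip ff .
\]
Then $\|f\|_{L^\infty}\le\|f\|$ and $\|f\|_{L^2}\le\|rf\|_{L^2}+\|f\|_{L^\infty}\|r-1\|_{L^2}$, so $\cH_t$ is a Hilbert space.

We give $H^1$ the scalar product $\frac12\int(fg+f_xg_x)\,dx$ and embed it isometrically in $\cH_t$ by $f\mapsto(f\circ y,\,r\,f_x\circ y)$. Every $f\in\cH_t$ satisfies
\[
|f(\xi_2)-f(\xi_1)|^2\le(y(\xi_2)-y(\xi_1))\int_{\xi_1}^{\xi_2}f'^2\,d\xi,
\]
so its first entry is an $H^1$ function of $x=y(\xi)$. Hence the orthogonal complement of $H^1$ consists of the pairs $(0,\phi)$ with $\phi$ supported in $\{r=0\}$. In particular $\cH_0=H^1$, and
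\[
\ip f{e_x}=f(x)\qquad(f\in\cH_t).
\]
A function $\chi(x)\in C^1\cap W^{1,\infty}$ acts on $\cH_t$ by $\chi f=(\chi f,\chi f'+r\chi_xf)$, with norm at most $C\|\chi\|_{W^{1,\infty}}$. We regard $u$ and $v$ as the elements $(u,\alpha)$ and $(v,\beta)$ of $\cH_t$. Their projections on $H^1$ are the components of $\bu(t)$.

Define $K=K(t)$ on $\cH_t$ by
\begin{equation}\label{K}
\ip{Kf}g=\iint_{\zeta<\xi}\Big([u,g](\xi)[v,f](\zeta)+[v,g](\xi)[u,f](\zeta)\Big)d\zeta\,d\xi
+\frac14\int\omega\,(gf'-g'f)\,d\xi .
\end{equation}
For $\bw=(u,v)\in\Sigma$, the same formula with $y=\xi$, $r=1$, $\omega=u_xv_x$ defines an operator $K[\bw]$ on $H^1$. By \eqref{constr} and a change of variables, the compression of $K(t)$ to $H^1$ is $K[\bu(t)]$.

Write $f\prec g$ if, for some $\xi_0$, the pair $f$ vanishes on $(\xi_0,\infty)$ and the pair $g$ vanishes on $(-\infty,\xi_0)$. Formula \eqref{K} gives
\begin{equation}\label{tri}
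\begin{gathered}
\ip{Kf}f=\ip uf\ip vf\quad\text{for all } f,\\
\ip{Kg}f=0,\qquad \ip{Kf}g=\ip uf\ip vg+\ip vf\ip ug\quad\text{if } f\prec g .
\end{gathered}
\end{equation}
For $a,b\in\R^N$, let $T(a,b)$ be the lower triangular matrix with $T+T^\top=ab^\top+ba^\top$. Thus $T_{jj}=a_jb_j$, and $T_{ji}=a_ib_j+a_jb_i$ for $i<j$.

\begin{lemma}\label{lem:K}
{\rm(a)} $K$ is a Hilbert--Schmidt operator, and $\big|\|K\|_{\HS}-\frac12\|\omega\|_{L^2}\big|\le2\|u\|\|v\|$. For $\bw_1,\bw_2\in\Sigma$ in a bounded subset of $H^1\times H^1$, the distance $d(\bw_1,\bw_2)$ is comparable to
\[
\|\bw_1-\bw_2\|_{H^1}+\|K[\bw_1]-K[\bw_2]\|_{\HS}.
\]

{\rm(b)} Let $\bw=(u,v)\in\Sigma$ and $\chi,g\in C_c^\infty$. Let
$M_u=\frac12\int_{-\infty}^x(u\chi+u_x\chi_x)-\frac12u_x\chi$,
which is a primitive of $\frac12\chi m$, and define $M_v$ likewise. Then
\begin{gather*}
\ip u{\chi g}=-\int g_xM_u\,dx,\qquad \ip v{\chi g}=-\int g_xM_v\,dx,\\
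\ip{K[\bw]\chi}{\chi g}=-\int g_xM_uM_v\,dx .
\end{gather*}

{\rm(c)} $\ip{K[\Phi(a,b,x)]f}g=\sum_{i\le j}T(a,b)_{ji}f(x_i)g(x_j)$.
\end{lemma}

\begin{proof}
(a) The map $f\mapsto(rf,f')/\sqrt2$ is an isometry into $L^2(\R;\R^2)$. So the double integral in \eqref{K}, which is bilinear in $(u,v)$, has Hilbert--Schmidt norm at most $2\|u\|\|v\|$.

For $w\in L^2$, consider the form $\frac14\int w(gf_x-g_xf)\,dx$ on $H^1$. In the isometric coordinates $\sqrt{(1+l^2)/2}\,\hat f(l)$ its kernel is
\[
\frac{i(k+l)\,\hat w(k-l)}{2\sqrt{2\pi(1+k^2)(1+l^2)}} .
\]
For every $p$,
\[
\int\frac{(2l+p)^2\,dl}{(1+l^2)(1+(l+p)^2)}=4\pi-(4+p^2)\frac{2\pi}{4+p^2}=2\pi ,
\]
so the form has Hilbert--Schmidt norm $\frac12\|w\|_{L^2}$. This proves the second assertion. It also shows that the $H^1\times H^1$ block of the last term in \eqref{K} has squared norm $\frac14\int_{r\ne0}\omega^2$.

That term vanishes when both arguments are orthogonal to $H^1$. It equals $-\frac14\int\omega\phi f$ when $f\in H^1$ and $g=(0,\phi)$. An orthonormal basis $(f_k)$ of $H^1$ satisfies $\sum f_k(x)^2=\|e_x\|^2=1$, so each of the two off-diagonal blocks has squared norm $\frac18\int_{r=0}\omega^2$. The first assertion follows.

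(b), (c) For smooth $u,v$ and $f,g\in C_c^\infty$, integration by parts gives
\[
\ip{K[\bw]f}g=\frac14\int g\Big(n\int_{-\infty}^xmf+m\int_{-\infty}^xnf\Big)dx .
\]
This proves (b) for smooth $u,v$. For fixed $f,g\in C_c^\infty$, both \eqref{K} and the expressions in (b) are continuous in $(u,v)\in H^1\times H^1$. So (b) holds in general. Mollifying $m=2\sum a_j\delta_{x_j}$ and $n=2\sum b_j\delta_{x_j}$ with the same kernel gives (c).
\end{proof}

The following lemma supplies all the conservation laws that we need.

\begin{lemma}\label{lem:iso}
For every conservative solution there are surjective isometries $\cU_t:H^1\to\cH_t$ such that
\[
K(t)=\cU_tK[\bu_0]\,\cU_t^*,\qquad u(t)=\cU_tu_0,\qquad v(t)=\cU_tv_0 .
\]
\end{lemma}

\begin{proof}
Let $\partial^{-1}=\frac12(\int_{-\infty}^\xi-\int_\xi^\infty)$, which is skew-symmetric. Put $X_f=\partial^{-1}[u,f]$ and $Y_f=\partial^{-1}[v,f]$. By \eqref{tri}, the symmetric part of $K$ is determined by $u$ and $v$. The skew-symmetric part $A$ is given by
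\[
\ip{Af}g=\int\Big([u,g]Y_f+[v,g]X_f+\tfrac14\omega(gf'-g'f)\Big)d\xi .
\]
Consider the linear system
\begin{equation}\label{lin}
\dot f=uY_f+vX_f,\qquad \dot f'=\alpha Y_f+\beta X_f+uvrf .
\end{equation}
Its right side is a bounded operator on $(L^2\cap L^\infty)\times L^2$ that depends continuously on $t$. Its solutions satisfy
\[
\partial_\xi\dot f=r(\alpha Y_f+\beta X_f)+uvr^2f+\tfrac12(u\beta+v\alpha)f'=\partial_t(rf').
\]
So the solution operator $U_t$ maps $\cH_0$ bijectively onto $\cH_t$. For solutions in $\cH_t$,
\[
\partial_t[f,f]=\tfrac12(uv)_\xi f^2+2[u,f]Y_f+2[v,f]X_f+uvff_\xi=\partial_\xi\big(2X_fY_f+\tfrac12uvf^2\big).
\]
The limits of $X_fY_f$ at $\pm\infty$ agree, so $U_t$ is an isometry.

Next, \eqref{lag} and \eqref{lin} give
\[
\partial_t[u,f]=[u,u]Y_f+[u,v]X_f+\tfrac12\big((u^2v)_\xi-r^2Q_1\big)f+\tfrac12S_1f_\xi+\tfrac14u\omega f' .
\]
By \eqref{dS} and the symmetry between $u$ and $v$,
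\begin{equation}\label{dens}
\begin{aligned}
\partial_t[u,f]&=[u,u]Y_f+[u,v]X_f+\tfrac14\omega(uf'-\alpha f)+\tfrac12\partial_\xi(S_1f),\\
\partial_t[v,f]&=[u,v]Y_f+[v,v]X_f+\tfrac14\omega(vf'-\beta f)+\tfrac12\partial_\xi(S_2f).
\end{aligned}
\end{equation}
Here the $S_i$ are bounded and $f$ vanishes at infinity. Integrating, we obtain
\begin{equation}\label{duf}
\frac d{dt}\ip uf=\ip{Af}u,\qquad \frac d{dt}\ip vf=\ip{Af}v .
\end{equation}

Let $f,g$ be two solutions of \eqref{lin} in $\cH_t$. Since $\partial^{-1}$ is skew-symmetric, we have $\frac d{dt}\ip{Af}g=\Theta(f,g)-\Theta(g,f)$, where
\[
\Theta(f,g)=\int\Big(Y_f\,\partial_t[u,g]+X_f\,\partial_t[v,g]+\tfrac14\dot\omega gf'+\tfrac14\omega(\dot gf'-\dot g'f)\Big)d\xi .
\]
Insert \eqref{dens}. After an integration by parts, the terms containing $\partial_\xi(S_ig)$ become $-\frac14(S_1v+S_2u)r^2fg-\frac14\dot\omega gf'$. By \eqref{lin}, the terms of \eqref{dens} containing $\omega$ contribute $\frac14\omega(\dot fg'-\dot f'g+uvrfg)$. Hence
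\begin{align*}
\Theta(f,g)=\int\Big(&[u,u]Y_fY_g+[u,v](Y_fX_g+X_fY_g)+[v,v]X_fX_g\\
&-\tfrac14(S_1v+S_2u)r^2fg+\tfrac14\omega\big(\dot fg'-\dot f'g+\dot gf'-\dot g'f+uvrfg\big)\Big)d\xi .
\end{align*}
This is symmetric in $f$ and $g$, so $A(t)U_t=U_tA(0)$.

Set $\cU_t=U_te^{-tA(0)}$. This is an isometry onto $\cH_t$ that still intertwines $A(0)$ and $A(t)$. By \eqref{duf}, the products $\ip{u(t)}{\cU_tf}$ and $\ip{v(t)}{\cU_tf}$ are constant in time for each $f\in H^1$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:time}
For $h\in C_c^\infty$,
\begin{equation}\label{ut}
\frac d{dt}\int uh\,dx=-\int(uv\alpha+rQ_1)\,r\,h(y)\,d\xi,\qquad
\|rQ_1\|_{L^2}\le\|\sigma_1\|_{L^1}+\|\pi_1\|_{L^1}.
\end{equation}
Moreover, $\|u\|+\|v\|+\|\omega\|_{L^2}\le C_1$ and $\|\bu(t)-\bu(s)\|_{L^2}\le C_1|t-s|$, where $C_1$ depends only on an upper bound for $d(\bu_0,0)$.
\end{lemma}

\begin{proof}
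The time derivative of $uh(y)r^2$ is $-Q_1hr^2+u\,\partial_\xi(uvh)$, which gives the identity. The bound on $rQ_1$ follows from Minkowski's inequality, since $\int r^2e^{-2|y-x|}d\xi=1$ for every $x$. Lemmas \ref{lem:K}(a) and \ref{lem:iso} bound $\|u\|$, $\|v\|$ and $\|\omega\|_{L^2}$. Then \eqref{ut} and its analogue for $v$ give the Lipschitz bound.
\end{proof}

We end this section with the matrix form of the triple of a multipeakon. For $z=(a,b,x)$ put $\theta_j=e^{x_j-x_{j+1}}$. The Gram matrix $G=G(\theta)$ of $e_{x_1},\dots,e_{x_N}$ has unit diagonal, and $G_{ij}=\theta_i\cdots\theta_{j-1}$ for $i<j$. For all $\theta\in(-1,1)^{N-1}$ this matrix is positive definite, its inverse is tridiagonal, and
\begin{equation}\label{G}
\det G=\prod_j(1-\theta_j^2),\qquad (G^{-1})_{j,j+1}=-\frac{\theta_j}{1-\theta_j^2}.
\end{equation}
Define
\[
\tau(a,b,\theta)=\big(G^{1/2}T(a,b)G^{1/2},\ G^{1/2}a,\ G^{1/2}b\big).
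\]
We allow $\theta_j=0$, and we also write $\tau(z)$. Let $J_z:\R^N\to H^1$ be the isometry $\lambda\mapsto\sum_j(G^{-1/2}\lambda)_je_{x_j}$. If $\tau(z)=(\mathsf k,\mathsf u,\mathsf v)$, then Lemma \ref{lem:K}(c) says that
\begin{equation}\label{Jz}
K[\Phi(z)]=J_z\mathsf kJ_z^*,\qquad \Phi(z)=(J_z\mathsf u,J_z\mathsf v).
\end{equation}
An orthogonal matrix $\Omega$ acts on triples by $\Omega\cdot(\mathsf k,\mathsf u,\mathsf v)=(\Omega\mathsf k\Omega^\top,\Omega\mathsf u,\Omega\mathsf v)$. Using Euclidean norms, we define the pseudometric
\[
\Delta(z,\tilde z)=\min_\Omega|\Omega\cdot\tau(z)-\tau(\tilde z)| .
\]
If $z(t)$ solves \eqref{ode} and all $a_jb_j\ne0$, then $\cH_t=H^1$, and $K(t)$ has the same range as $J_{z(t)}$. Lemma \ref{lem:iso} therefore gives
\begin{equation}\label{isoode}
\Delta(z(t),z(0))=0 .
\end{equation}

\section{Stability of two-component peakons}

Theorem \ref{thm1} rests on an estimate at a fixed time. We prove it for every $N$, since it is also the basis of Section 4. Let $\cP_\kappa$ be the set of $z=(a,b,x)$ with $\kappa\le|a_j|,|b_j|\le\kappa^{-1}$ and $x_{j+1}-x_j\ge\kappa$ for all $j$.

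\begin{prop}\label{prop:main}
Given $N$ and $\kappa>0$, there are $\rho_0,C>0$ with the following property. Let $\bu$ be a conservative solution, let $z^0,\bar z\in\cP_\kappa$, and let $t$ be a time such that
\[
\delta=d(\bu_0,\Phi(z^0))\le\rho_0,\qquad \mu=\|\bu(t)-\Phi(\bar z)\|_{L^2}\le\rho_0 .
\]
Then there is $z$ such that
\begin{gather}
|z-\bar z|\le C(\mu+\sqrt\delta),\qquad \Delta(z,z^0)\le C\delta,\label{p1}\\
\|\bu(t)-\Phi(z)\|_{L^\infty}\le C\delta,\qquad
\|(u,v)-\Phi(z)\|_{\cH_t\times\cH_t}+d(\bu(t),\Phi(z))\le C\eta .\label{p2}
\end{gather}
\end{prop}

The proof takes four lemmas. In them we assume the hypotheses of the proposition with $\rho_0$ small. Constants depend only on $N$ and $\kappa$, and errors in operators are measured in the Hilbert--Schmidt norm.

Write $\bar z=(\bar a,\bar b,\bar x)$. Choose $f_0,\chi_0\in C_c^\infty(-\kappa/2,\kappa/2)$ with $f_0=1$ near $0$ and $\chi_0=1$ on an interval containing the support of $f_0$. Let $f_j,\chi_j$ be their translates by $\bar x_j$. They are supported in the disjoint intervals $I_j=(\bar x_j-\kappa/2,\bar x_j+\kappa/2)$. For $g\in C_c^\infty$,
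\begin{equation}\label{test}
\ip ug=\frac12\int u(g-g_{xx})\,dx=\sum_j\bar a_jg(\bar x_j)+O(\mu)\|g\|_{H^2},
\end{equation}
and likewise for $v$. We define the amplitudes of $z$ by
\[
a_j=\ip u{f_j}=\bar a_j+O(\mu),\qquad b_j=\ip v{f_j}=\bar b_j+O(\mu).
\]
The matrix $T=T(a,b)$ and its inverse are bounded.

\begin{lemma}\label{lem:E}
There are $E_1,\dots,E_N\in\cH_t$, of bounded norm, with $\ip{E_j}{f_i}=\delta_{ij}$, such that the operator $E:\lambda\mapsto\sum\lambda_jE_j$ satisfies
\begin{equation}\label{KE}
K=ETE^*+O(\delta),\qquad u=Ea+O(\delta),\qquad v=Eb+O(\delta).
\end{equation}
Moreover, with $\tilde G=E^*E$, there is an orthogonal matrix $\Omega$ such that
\begin{equation}\label{tauE}
\tau(z^0)=\Omega\cdot\big(\tilde G^{1/2}T\tilde G^{1/2},\tilde G^{1/2}a,\tilde G^{1/2}b\big)+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau(z^0)=(\mathsf k,\mathsf u,\mathsf v)$ and $J=\cU_tJ_{z^0}$. By \eqref{Jz} and Lemmas \ref{lem:K}(a) and \ref{lem:iso},
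\[
K=J\mathsf kJ^*+O(\delta),\qquad u=J\mathsf u+O(\delta),\qquad v=J\mathsf v+O(\delta).
\]
Let $F\lambda=\sum\lambda_jf_j$ and $\Lambda=F^*J$. By \eqref{tri}, $F^*KF=T$ exactly. Hence
\[
T=\Lambda\mathsf k\Lambda^\top+O(\delta),\qquad a=\Lambda\mathsf u+O(\delta),\qquad b=\Lambda\mathsf v+O(\delta).
\]
The matrices $\Lambda$ and $\mathsf k$ are bounded and $|\det T|$ is bounded below, so $\Lambda^{-1}$ is bounded. Put $E=J\Lambda^{-1}$. Then $F^*E=\Id$ and \eqref{KE} holds. The polar decomposition $\Lambda^{-1}=\Omega\tilde G^{1/2}$ gives \eqref{tauE}.
\end{proof}

Put $\ell_j(g)=\ip{E_j}g$. Our aim is to show that $\ell_j$ is close to the evaluation at a point. We first localize it.

\begin{lemma}\label{lem:loc}
For $f,g\in\cH_t$,
\begin{gather}
\ip{K\chi_jf}{\chi_jg}=a_jb_j\ell_j(f)\ell_j(g)+O(\delta)\|f\|\|g\|,\label{loc1}\\
\ip u{\chi_jg}=a_j\ell_j(g)+O(\delta)\|g\|,\qquad \ip v{\chi_jg}=b_j\ell_j(g)+O(\delta)\|g\|.\label{loc2}
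\end{gather}
\end{lemma}

\begin{proof}
If $g\prec f_j$, then \eqref{tri} and \eqref{KE} give, for every $i\ge j$,
\[
0=\ip{Kf_i}g=\sum_{k\ge i}T_{ki}\ell_k(g)+O(\delta)\|g\|.
\]
Solving this triangular system, we find $\ell_j(g)=O(\delta)\|g\|$. If $f_j\prec g$, the relations $\ip{Kg}{f_i}=0$ for $i\le j$ give the same bound.

For general $g$, write $(1-\chi_j)g=g_-+g_+$ with $g_-\prec f_j\prec g_+$ and $\|g_\pm\|\le C\|g\|$. Also $f_i\prec\chi_jg\prec f_k$ for $i<j<k$. Therefore
\[
\ell_i(\chi_jg)=\delta_{ij}\ell_j(g)+O(\delta)\|g\|\qquad\text{for all } i.
\]
Inserting this in \eqref{KE} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:sqrt}
There are points $x_j=\bar x_j+O(\mu+\sqrt\delta)$ with $\|E_j-e_{x_j}\|\le C\sqrt\delta$.
\end{lemma}

\begin{proof}
Let $\xi_0$ divide the integral of $[E_j,E_j]$ into two equal parts. Put $x_j=y(\xi_0)$ and $\lambda=E_j(x_j)$. Then $E_j-\lambda e_{x_j}$ vanishes at $\xi_0$, so its restrictions $g_-$ and $g_+$ to the two sides of $\xi_0$ belong to $\cH_t$. The vectors $e_{x_j},g_-,g_+$ are orthogonal, so $\ell_j(g_\pm)=\|g_\pm\|^2$.

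On either side of $\xi_0$, the densities $[E_j,e_{x_j}]$ and $[e_{x_j},e_{x_j}]$ have integrals $\lambda/2$ and $1/2$. Hence $\|g_-\|=\|g_+\|$. Since $\chi_jg_-\prec\chi_jg_+$, relations \eqref{tri} and \eqref{loc1} give
\[
0=a_jb_j\|g_+\|^2\|g_-\|^2+O(\delta)\|g_+\|\|g_-\|.
\]
Thus $\|g_\pm\|\le C\sqrt\delta$, that is, $\ell_j(g)=\lambda g(x_j)+O(\sqrt\delta)\|g\|$ for all $g$.

The choice $g=f_j$ gives $\lambda f_j(x_j)=1+O(\sqrt\delta)$. For $g=(x-\bar x_j)f_j$ we have $\ell_j(g)=O(\mu+\delta)$ by \eqref{test} and \eqref{loc2}. So $x_j-\bar x_j=O(\mu+\sqrt\delta)$. Consequently $f_j(x_j)=1$ and $\lambda=1+O(\sqrt\delta)$.
\end{proof}

The next lemma gives the linear rates. It is the only place where \eqref{S} is used.

\begin{lemma}\label{lem:lin}
The points $x_j$ in Lemma \ref{lem:sqrt} can be chosen so that
\[
\|E_j-e_{x_j}\|_{L^\infty}\le C\delta,\qquad \|E_j-e_{x_j}\|\le C\eta .
\]
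\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:K}(b) to $\bu(t)$ with $\chi=\chi_j$, and set
\[
p=M_u/\ip u\chi,\qquad q=M_v/\ip v\chi .
\]
By \eqref{test} the denominators are bounded away from zero. Both $p$ and $q$ equal $0$ to the left of $I_j$ and $1$ to the right of it.

Let $\tilde\chi\in C_c^\infty$ be a cutoff of bounded norm that equals $1$ on $I_j$. Use \eqref{loc1} with $f=\tilde\chi$, together with \eqref{loc2}. For $g\in C_c^\infty$ this gives
\[
\ip{K\chi}{\chi g}=\ip v\chi\ip u{\chi g}+O(\delta)\|g\|=\ip u\chi\ip v{\chi g}+O(\delta)\|g\|.
\]
In terms of $p$ and $q$,
\[
\Big|\int g_x\,p(1-q)\,dx\Big|+\Big|\int g_x\,q(1-p)\,dx\Big|\le C\delta\|g\| .
\]
Both products vanish outside $I_j$. Every $\phi\in C_c^\infty(I_j)$ agrees on $I_j$ with $g_x$ for some $g\in C_c^\infty$ with $\|g\|\le C\|\phi\|_{L^2}$. By duality,
\[
\|p(1-q)\|_{L^2}+\|q(1-p)\|_{L^2}\le C\delta .
\]

Let $\Gamma=\{q>\frac12\}$. Then $|p|\le2|p(1-q)|$ outside $\Gamma$, and $|1-p|\le2|q(1-p)|$ on $\Gamma$. Also $p-q=p(1-q)-q(1-p)$. Therefore
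\[
\|q-\mathbf 1_\Gamma\|_{L^2}\le C\delta .
\]
Put $h=\mathbf 1_\Gamma-\mathbf 1_{(x_j,\infty)}$, which vanishes outside $I_j$, and $\gamma=\ip v\chi/b_j$. By \eqref{loc2}, Lemma \ref{lem:K}(b) and density,
\begin{equation}\label{ell}
\ell_j(g)=\gamma\Big(g(x_j)-\int g_xh\,dx\Big)+O(\delta)\|g\|\qquad(g\in H^1).
\end{equation}

Compare \eqref{ell} with Lemma \ref{lem:sqrt}. The choice $g=\tilde\chi$ gives $\gamma=1+O(\sqrt\delta)$, and the duality argument above then gives $\|h\|_{L^2}\le C\sqrt\delta$. But $h$ takes only the values $0$ and $\pm1$, so
\[
\|h\|_{L^1}=\|h\|_{L^2}^2\le C\delta .
\]
Now $g=f_j$ in \eqref{ell} gives $\gamma=1+O(\delta)$. Then $g=e_x$ gives $|E_j(x)-e_{x_j}(x)|\le C\delta$ for all $x$. This proves the lemma when $\eta=\sqrt\delta$.

Suppose that \eqref{S} holds, say $n_0\ge0$. By Lemma \ref{lem:sign} we have $n(t)\ge0$. We may take $\chi_0\ge0$, and then $q$ is nondecreasing. So $\Gamma$ is a half-line up to a null set, and its endpoint is at distance $\|h\|_{L^1}\le C\delta$ from $x_j$. Replace $x_j$ by this endpoint. The $L^\infty$ bound is preserved, and \eqref{ell} holds with $h=0$. Thus $\ell_j(g)=g(x_j)+O(\delta)\|g\|$ on $H^1$.

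If $g\perp H^1$, then $\ip v{\chi g}=0$, because $\beta=0$ on $\{r=0\}$. So $\ell_j(g)=O(\delta)\|g\|$ by \eqref{loc2}. Hence $\|E_j-e_{x_j}\|\le C\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $z=(a,b,x)$ be as above. The first bound in \eqref{p1} has been proved. It gives $z\in\cP_{\kappa/2}$, so the Gram matrix $G$ of $z$ is uniformly positive definite. With $D_j=E_j-e_{x_j}$, Lemma \ref{lem:lin} gives
\[
\tilde G_{ij}-G_{ij}=D_i(x_j)+D_j(x_i)+\ip{D_i}{D_j}=O(\delta).
\]
So $\tilde G^{1/2}=G^{1/2}+O(\delta)$, and \eqref{tauE} yields $\Delta(z,z^0)\le C\delta$.

The bounds in $L^\infty$ and in $\cH_t$ follow from \eqref{KE} and Lemma \ref{lem:lin}. Compress the first relation in \eqref{KE} to $H^1$ and use Lemma \ref{lem:K}(c). This gives $K[\bu(t)]=K[\Phi(z)]+O(\eta)$. The bound on $d$ now follows from Lemma \ref{lem:K}(a).
\end{proof}

The loss in Lemma \ref{lem:sqrt} does occur. The example is a solution of the Novikov equation whose crest has a small notch.

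\begin{lemma}\label{lem:sharp}
For every small $\epsilon>0$ there is a three-peakon solution $(u,u)$ on an interval $[0,t_*]$ such that
\[
\inf_{x\in\R}\|u(0)-e_x\|\ge\sqrt\epsilon/4,\qquad
d\big((u,u)(t_*),\Phi(1,1,x_3(t_*))\big)\le C\epsilon ,
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Solve \eqref{ode} with $a=b=(1,-1,1)$ and $x=(-\epsilon,0,\epsilon)$ at $t=0$. Then $u_x(0)\le-\frac12$ on $(-\epsilon,0)$ and $u_x(0)\ge\frac12$ on $(0,\epsilon)$. The derivative of any $e_x$ has the opposite sign on one of these two intervals. This proves the first inequality.

Put $s_j=(1-\theta_j^2)^{1/2}$, $\lambda_1=a_2+\theta_2a_3$ and $\lambda_2=a_2+\theta_1a_1$. We can write $e_{x_1}=\theta_1e_{x_2}+s_1w_1$ and $e_{x_3}=\theta_2e_{x_2}+s_2w_3$, where $w_1,e_{x_2},w_3$ are orthonormal. By \eqref{isoode}, the quantities $\|u\|$, $\det(TG)$ and $\|K-K^*\|_{\HS}$ are conserved. The last is a fixed multiple of the norm of
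\[
\sum_{i<j}a_ia_j\,e_{x_i}\wedge e_{x_j}
=a_1s_1\lambda_1\,w_1\wedge e_{x_2}+a_3s_2\lambda_2\,e_{x_2}\wedge w_3+a_1a_3s_1s_2\,w_1\wedge w_3 .
\]
Evaluating the three quantities at $t=0$, we obtain
\begin{equation}\label{three}
\|u\|^2=1+O(\epsilon^2),\qquad |a_1a_2a_3|s_1s_2=1-e^{-2\epsilon},\qquad |a_1s_1\lambda_1|+|a_3s_2\lambda_2|\le C\epsilon .
\end{equation}

Let $\gamma$ be a small absolute constant, and let $\epsilon\ll\gamma^2$. Consider the solution as long as $|a-a(0)|\le\frac1{10}$ and $\sqrt\epsilon\le s_2\le\gamma$. By \eqref{three}, $s_1$ is comparable to $\epsilon/s_2$, so there is no collision. Moreover,
\[
|\lambda_1|\le Cs_2,\qquad |\lambda_2|\le C\epsilon/s_2\le Cs_2 .
\]
The values of $\{u_x\}$ at $x_1,x_2,x_3$ are $\theta_1\lambda_1$, $\lambda_1-\lambda_2$ and $-\theta_2\lambda_2$. Also $u(x_3)^2-u(x_2)^2=(a_3^2-\lambda_2^2)s_2^2$. So \eqref{ode} gives
\[
\dot s_2=\theta_2^2(a_3^2-\lambda_2^2)s_2\ge\tfrac12s_2,\qquad |\dot a|\le Cs_2\le C\dot s_2 .
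\]
Hence $|a-a(0)|\le C\gamma<\frac1{10}$, and $s_2$ reaches $\gamma$ at a finite time $t_*$.

At that time $s_1$ and $\lambda_2$ are $O(\epsilon)$, so
\[
u=a_1s_1w_1+\lambda_2e_{x_2}+a_3e_{x_3}=a_3e_{x_3}+O(\epsilon)\quad\text{in }H^1 .
\]
The first relation in \eqref{three} gives $a_3=1+O(\epsilon)$. Since $u_x$ is bounded, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $N=1$ and $z^0=(a,b,0)$, and fix a small $\rho\in(0,\rho_0]$. Suppose that $\bu(t)$ is within $\rho$, in $L^2$, of a translate of $\Phi(z^0)$. Proposition \ref{prop:main} gives a point $z=(\tilde a,\tilde b,x)$. By \eqref{p1}, $(\tilde a,\tilde b)=\pm(a,b)+O(\delta)$, and the sign is $+$ if $\rho$ and $\delta_0$ are small. So \eqref{main1} holds with $x$ in place of $x_*(t)$.

In particular, the $L^2$ distance to the orbit is then at most $C\eta\le\rho/2$. This distance is continuous in $t$ by Lemma \ref{lem:time}, so it never exceeds $\rho/2$.

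We now pass from $x$ to $x_*=x_*(t)$. The function $w=uv-ab\,e_x^2$ satisfies $\|w\|_{H^1}\le C\eta$. For small $\delta_0$, this forces $|x_*-x|\le1$, and $uv$ has the sign of $ab$ at both points. Since $|uv|(x_*)\ge|uv|(x)$,
\[
|ab|\big(1-e^{-2|x_*-x|}\big)\le|w(x_*)-w(x)|\le C\eta|x_*-x|^{1/2}.
\]
Thus $|x_*-x|\le C\eta^2\le C\delta$. A translation of this size moves the peakon by $O(\eta)$ in the metric $d$ and by $O(\delta)$ in $L^\infty$. This proves \eqref{main1}.

The peakons with amplitudes $(a+\epsilon,b)$ satisfy \eqref{S}, and they exclude a bound $o(\delta)$ in either estimate. Finally, let $u$ be as in Lemma \ref{lem:sharp}. Then
\[
(t,x)\mapsto(a,b)\,u\big(t_*-|ab|t,\ x_3(t_*)-\sgn(ab)\,x\big)
\]
is a solution with $\delta\le C\epsilon$. At time $t_*/|ab|$ its distance from the orbit is at least a fixed multiple of $\sqrt\epsilon$. This excludes a bound $o(\sqrt\delta)$.
\end{proof}

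\section{Stability of train-profiles and multipeakons}

Proposition \ref{prop:main} approximates the solution by a multipeakon whose triple is almost the initial one. It remains to read off the amplitudes from the triple and to keep the peaks apart.

\subsection{Control of the amplitudes}

\begin{lemma}\label{lem:schur}
Let $a,b,\tilde a,\tilde b$ lie in a bounded subset of $\R^N$, and suppose that $\tilde a_j\tilde b_j-a_ib_i\ge\sigma>0$ whenever $i<j$. Let $\Delta$ be the distance between the points $(a,b,\theta=0)$ and $(\tilde a,\tilde b,\theta=0)$. Then
\[
\big||\tilde a_j|-|a_j|\big|+\big||\tilde b_j|-|b_j|\big|\le C\Delta\qquad(1\le j\le N),
\]
where $C$ depends only on the bounded set and on $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is small. Let $T=T(a,b)$ and $\tilde T=T(\tilde a,\tilde b)$. There is an orthogonal $\Omega$ such that $\Omega\tilde T-T\Omega$, $\Omega\tilde a-a$ and $\Omega\tilde b-b$ are $O(\Delta)$. For $i<j$, the $(i,j)$ entry of the first relation reads
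\[
(\tilde a_j\tilde b_j-a_ib_i)\Omega_{ij}=\sum_{k<i}T_{ik}\Omega_{kj}-\sum_{k>j}\Omega_{ik}\tilde T_{kj}+O(\Delta).
\]
Descending induction on $j-i$ gives $\Omega_{ij}=O(\Delta)$ for $i<j$. Then $\Omega^\top=\Omega^{-1}$ is also lower triangular up to $O(\Delta)$. So $\Omega$ is within $O(\Delta)$ of a diagonal matrix with entries $\pm1$, and the lemma follows.
\end{proof}

\subsection{Control of the distance between the peakons}

In the next lemma, $a$, $b$ and $\bu$ are as in Theorem \ref{thm2}, with $\delta\le1$.

\begin{lemma}\label{lem:speed}
Suppose that at some time $\|(u,v)-\Phi(a,b,x)\|_{\cH_t\times\cH_t}\le\epsilon\le1$, where $x_{j+1}-x_j\ge L-1$ for all $j$. Then at that time, for $g\in C_c^\infty$,
\[
\Big|\frac d{dt}\ip ug-\sum_ja_jc_jg_x(x_j)\Big|\le C(\epsilon+e^{-L/2})\|g\|_{H^2}.
\]
\end{lemma}

\begin{proof}
Let $(\bar u,\bar v)=\Phi(a,b,x)$, and use \eqref{ut} with $h=\frac12(g-g_{xx})$. On the right side, replace $(u,v,\alpha,\beta,\omega)$ by $(\bar u,\bar v,r\bar u_x,r\bar v_x,r\bar u_x\bar v_x)$. This changes $uv\alpha$ by $O(\epsilon)$ in $L^2$ and $\sigma_1$ by $O(\epsilon)$ in $L^1$. It also changes $\pi_1$ by $O(\epsilon)$ in $L^1$, because $\|\omega\|_{L^2}\le C_1$ and, by \eqref{constr},
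\[
\alpha\omega-r^2\bar u_x^2\bar v_x=(\alpha-r\bar u_x)\omega+\bar u_x(\alpha\beta-r^2\bar u_x\bar v_x).
\]
So the error in \eqref{ut} is $O(\epsilon)\|h\|_{L^2}$.

After the replacement we have $-\int\mathcal Bh\,dx$, where $\mathcal B$ is the nonlinearity in the first equation of \eqref{weak}, evaluated at $(\bar u,\bar v)$. Expand this cubic expression. Products that involve two different peaks are $O(e^{-L/2})$ in $L^1\cap L^2$. The terms that involve only the $j$th peak add up to $c_ja_j\partial_xe_{x_j}$, since a peakon travels with speed $c_j$. The lemma follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}

Let $\sigma=\min_j(c_{j+1}-c_j)$, $z^0=(a,b,x^0)$ and $\epsilon=\sqrt\delta+e^{-L/2}$. Choose $\kappa$ so that $(a,b,x)\in\cP_\kappa$ whenever all gaps are at least $1$.

Fix $\rho\le\min(1,\rho_0)$ so small that the following holds when $\mu\le\rho$ and $\delta\le\rho^2$. In passing from $\bar z$ to $z$ in \eqref{p1}, the positions move by at most $\frac12$, the amplitudes keep their signs, and the products $a_jb_j$ change by at most $\sigma/2$. Put $t_0=\min(1,\rho/(2C_1))$. Finally take $\delta_0$ small and $L_0$ large, depending on these choices.

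We argue by induction over the times $s=kt_0$. The hypothesis at time $s$ is that there is $\bar x$ with
\begin{equation}\label{ind}
\|\bu(s)-\Phi(a,b,\bar x)\|_{L^2}\le C_2\epsilon,\qquad \bar x_{j+1}-\bar x_j\ge L+\tfrac12(c_{j+1}-c_j)s .
\end{equation}
Here $C_2\ge1$ is fixed below, and $\epsilon$ is so small that $C_2\epsilon\le\rho/2$. For $s=0$ we take $\bar x=x^0$.

Let $t\in[s,s+t_0]$. By Lemma \ref{lem:time}, Proposition \ref{prop:main} applies with $\bar z=(a,b,\bar x)$ and $\mu\le\rho$. It gives $z=(\tilde a,\tilde b,x(t))$ with $\Delta(z,z^0)\le C\delta$. The gaps of $z$ and $z^0$ are at least $L-1$, and $\tau$ is smooth near $\theta=0$. So setting $\theta=0$ changes both triples by $O(e^{-L})$. Lemma \ref{lem:schur} now gives
\[
|\tilde a-a|+|\tilde b-b|\le C(\delta+e^{-L}).
\]
Together with \eqref{p2}, this proves \eqref{main2} at time $t$. It also shows that the solution is within $C_2\epsilon$ of $\Phi(a,b,x(t))$, both in $\cH_t\times\cH_t$ and in $L^2$, with a constant $C_2$ that depends only on $a$ and $b$. This fixes $C_2$.

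Take $g\in C_c^\infty(-2,2)$ with $g(x)=x$ on $[-1,1]$, and put $g_j=g(\cdot-\bar x_j)$. By \eqref{ind}, the last estimate and Lemma \ref{lem:speed},
\begin{gather*}
\ip{u(s)}{g_j}=O(\epsilon),\qquad \ip{u(t)}{g_j}=a_j(x_j(t)-\bar x_j)+O(\epsilon),\\
\frac d{dt}\ip{u(t)}{g_j}=a_jc_j+O(\epsilon).
\end{gather*}
Hence $x_j(t)=\bar x_j+c_j(t-s)+O(\epsilon)$, and
\[
x_{j+1}(t)-x_j(t)\ge L+\tfrac12(c_{j+1}-c_j)t+\tfrac12\sigma(t-s)-C\epsilon .
\]
If $C\epsilon\le\min(1,\sigma t_0/2)$, this gives \eqref{gaps} on $[s,s+t_0]$. It also gives \eqref{ind} at time $s+t_0$, with $\bar x=x(s+t_0)$. Theorem \ref{thm2} is proved. \qed

\begin{remark}\label{rem:trains}
Take $N=2$, positive amplitudes, $\delta=0$ and initial gap $L$. Then $\|u(t)\|^2=a_1^2+a_2^2+2a_1a_2e^{-L}$ for all $t$. The corresponding quantity for the approximating train tends to $a_1^2+a_2^2$ as its peaks separate. So $e^{-L}$ in the first bound of \eqref{main2} cannot be replaced by $o(e^{-L})$.

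To see that the ordering is needed, solve \eqref{ode} with amplitudes $(\lambda,-\lambda)$ for $u$ and $(\nu,\nu)$ for $v$, where $\lambda,\nu>0$, and with $x_1=-x_2$. This symmetry persists, and $\lambda^2(1-\theta)$ and $\nu^2(1+\theta)$ are conserved. Hence $\dot x_1=\lambda\nu(1-\theta^2)$ is a fixed positive multiple of $(1-\theta^2)^{1/2}$, and the peaks collide in finite time. As they do, $\|u\|_{L^\infty}=\lambda(1-\theta)\to0$ while $\|u\|$ is constant. So $u$ becomes orthogonal in the limit to every train with bounded amplitudes, and \eqref{main2} fails.
\end{remark}

\subsection{Positive multipeakons and the proof of Theorem \ref{thm3}}

Fix $a^+,b^+$ as in Theorem \ref{thm3}, and let $z^+$ be the point $(a^+,b^+,\theta=0)$. For a small $\epsilon_0>0$, let
\[
\cN=\{z\text{ positive}:\ \Delta(z,z^+)\le\epsilon_0\}.
\]
For positive $z$ we have
\begin{equation}\label{apriori}
a_j\le|G^{1/2}a|,\qquad b_j\le|G^{1/2}b|,\qquad \det(TG)=\prod_ja_jb_j\prod_j(1-\theta_j^2).
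\end{equation}
It follows that $\cN\subset\cP_\kappa$ for some $\kappa>0$. The first part of the next lemma is due to Chang and Szmigielski \cite{CSz}, who adapted an argument of Moser for the Toda lattice. We include a short proof.

\begin{lemma}\label{lem:scatter}
The solution of \eqref{ode} with positive data $z$ is global. Its amplitudes have positive limits $a^+(z),b^+(z)$ as $t\to+\infty$, and their products are strictly increasing. Moreover, $\Phi(z)\in\cM(a^+,b^+)$ if and only if $\Delta(z,z^+)=0$, and
\begin{equation}\label{limits}
|a^+(z)-a^+|+|b^+(z)-b^+|\le C\Delta(z,z^+)\qquad(z\in\cN).
\end{equation}
\end{lemma}

\begin{proof}
The amplitudes keep their signs. By \eqref{isoode} and \eqref{apriori}, the solution stays in a set $\cP_{\kappa'}$, so it is global. Put $\theta_0=\theta_N=0$. Then \eqref{ode} gives
\[
C^{-1}\theta_{j-1}-C\theta_j\le\dot a_j,\dot b_j\le C\theta_{j-1},\qquad \dot x_j=a_jb_j+O\Big(\sum_i\theta_i\Big).
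\]
The amplitudes are bounded, so descending induction on $j$ shows that each $\theta_j$ is integrable on $(0,\infty)$. Being Lipschitz, it tends to $0$. Hence the amplitudes converge, and the limits $c_j^+$ of $a_jb_j$ are nondecreasing in $j$.

Suppose that $c_k^+=\dots=c_l^+$, with $k<l$, is a maximal block of equal values. Then $\theta_{k-1}$ and $\theta_l$ decay exponentially. Integrating the inequalities above from $t$ to $\infty$, we see that $a_lb_l-a_kb_k$ is bounded above by an exponentially decaying function. So $x_l-x_k$ is bounded, which contradicts $\theta_k\to0$.

By \eqref{isoode} and continuity, $z$ is at $\Delta$-distance $0$ from $(a^+(z),b^+(z),\theta=0)$. This gives the ``only if'' statement. Let $z\in\cN$. The increasing sequences $(c_j^+)$ and $(a_j^+b_j^+)$ are the eigenvalues of matrices that are $\epsilon_0$-close up to conjugation, so they are close to each other. Lemma \ref{lem:schur} therefore gives \eqref{limits}, and with it the ``if'' statement.
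\end{proof}

The last step is to move a point of $\cN$ onto $\cM(a^+,b^+)$. The gaps can be arbitrarily large, so we have to control the \emph{relative} change of each $\theta_j$.

\begin{lemma}\label{lem:correct}
If $z\in\cN$ and $\Delta=\Delta(z,z^+)$ is small enough, there is $\hat z$ with $\Phi(\hat z)\in\cM(a^+,b^+)$ and $|\hat z-z|\le C\Delta$. The threshold and the constant depend only on $a^+$ and $b^+$.
\end{lemma}

\begin{proof}
Consider quadruples $(G,T,a,b)$ in which $G$ is positive definite, $T$ is invertible and $T+T^\top=ab^\top+ba^\top$. An invertible matrix $V$ acts on them by
\[
(G,T,a,b)\mapsto(V^\top GV,\ V^{-1}TV^{-\top},\ V^{-1}a,\ V^{-1}b).
\]
This changes the triple $(G^{1/2}TG^{1/2},G^{1/2}a,G^{1/2}b)$ by an orthogonal matrix, and it replaces $H=(TG)^{-1}$ by $V^{-1}HV$.

Let $(G,T,a,b)$ and $H$ now be those of $z$. Since $G^{-1}$ is tridiagonal and $T$ is lower triangular, $H$ is a Hessenberg matrix: $H_{ij}=0$ for $j>i+1$. Its eigenvalues are real and simple if $\epsilon_0$ is small. By the definition of $\Delta$, there is a quadruple within $O(\Delta)$ of $(G,T,a,b)$ whose triple is orthogonally equivalent to $\tau(z^+)$. We act on this quadruple three times, each time by a matrix $\Id+O(\Delta)$.

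\emph{Step 1.} Consider the map $(V,B)\mapsto V(H+B)V^{-1}$, where $B$ is lower triangular. Its differential at $(\Id,0)$ is $(X,B)\mapsto XH-HX+B$, and we claim that this is onto. If the functional $\tr(Z\,\cdot)$ annihilates its range, then $Z$ is strictly lower triangular and commutes with $H$. So $Z$ is both nilpotent and diagonalizable, and $Z=0$.

The closure of $\cN$ in the variables $(a,b,\theta)$ is compact, and the same argument applies at each of its points. The implicit function theorem therefore applies with uniform constants. After the first action, the matrix of our quadruple is thus $H+B$, with $B$ lower triangular. It is a Hessenberg matrix with the same superdiagonal as $H$.

\emph{Step 2.} The second entry $T_1$ of the new quadruple is within $O(\Delta)$ of $T$. So $T_1=B_1U$, where $B_1$ is lower triangular and $U=\Id+O(\Delta)$ is upper triangular. Acting by $U^\top$ turns $T_1$ into $U^{-\top}B_1$, which is lower triangular.

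\emph{Step 3.} Act by a diagonal matrix so that the first entry has unit diagonal.

Call the result $(\hat G,\hat T,\hat a,\hat b)$. Then $\hat T$ is lower triangular, so $\hat T=T(\hat a,\hat b)$. The matrices used in Steps 2 and 3 are lower triangular. Hence $\hat H=(\hat T\hat G)^{-1}$ is a Hessenberg matrix with $\hat H_{j,j+1}=(1+O(\Delta))H_{j,j+1}$. The matrix $\hat G^{-1}=\hat H\hat T$ is Hessenberg and symmetric, so it is tridiagonal, and
\begin{equation}\label{rel}
(\hat G^{-1})_{j,j+1}=\hat H_{j,j+1}\hat T_{j+1,j+1}=(1+O(\Delta))(G^{-1})_{j,j+1}.
\end{equation}

Write $\hat G$ as the Gram matrix of unit vectors $w_1,\dots,w_N$. The Cholesky factors of $\hat G^{-1}$ are bidiagonal. This means that the projection of $w_{j+1}$ on the span of $w_1,\dots,w_j$ is a multiple $\hat\theta_jw_j$. Therefore $\hat G=G(\hat\theta)$, with $\hat\theta=\theta+O(\Delta)$. By \eqref{G} and \eqref{rel},
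\[
\hat\theta_j=(1+O(\Delta))\theta_j>0 .
\]
Put $\hat x_1=x_1$ and $\hat x_{j+1}=\hat x_j-\log\hat\theta_j$. Then $\hat z=(\hat a,\hat b,\hat x)$ is positive, $|\hat z-z|\le C\Delta$ and $\Delta(\hat z,z^+)=0$. Lemma \ref{lem:scatter} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $\Phi_0=\Phi(z^0)$, so that $\Delta(z^0,z^+)=0$. Fix a small $\rho\in(0,\rho_0]$, and suppose that the $L^2$ distance from $\bu(t)$ to $\Phi(\cN)$ is less than $\rho$. Proposition \ref{prop:main} gives a point $z$ with $\Delta(z,z^+)\le C\delta$ that satisfies \eqref{p2}. If $\rho$ and $\delta_0$ are small, then $z$ is positive by \eqref{p1}, and so $z\in\cN$.

The $L^2$ distance to $\Phi(\cN)$ is then at most $C\eta\le\rho/2$. By continuity, this holds at all times.

Let $\hat z$ be given by Lemma \ref{lem:correct}, and put $\Phi_t=\Phi(\hat z)$. Since $|\hat z-z|\le C\delta$, we have $d(\Phi(z),\Phi_t)\le C\sqrt\delta$ and $\|\Phi(z)-\Phi_t\|_{L^\infty}\le C\delta$. With \eqref{p2}, this proves the first assertion. Under \eqref{S} we have $d(\bu(t),\Phi(z))\le C\delta$, and the second assertion follows from \eqref{limits} with $(\tilde a,\tilde b)=(a^+(z),b^+(z))$.
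\end{proof}

\end{document}
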